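\documentclass[10pt,a4paper]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
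\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Discrepancy of Fractional Jumps]{Square Root Cancellation for the Discrepancy of Fractional Jump Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be the fractional jump of a transitive automorphism of $\PP^n$ over a prime field $\F_p$. We show that, for almost all initial values, the discrepancy of the first $N$ points generated by $\psi$ differs from that of a full period by at most $N^{-1/2}$ times a power of $\log N$. Up to logarithms, this replaces the bound $N^{-1/3}+p^{-1/4}$ of Amadio Guidi, Lindqvist and Micheli by $N^{-1/2}+p^{-1/2}$, and both exponents are optimal. The case $n=1$ improves the known bound for the Inversive Congruential Generator (ICG). We also prove equidistribution for every initial value once $N/p^{n/2}$ is large and, in large dimension, once $N\ge p^{\varepsilon n}$.
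\end{abstract}

\maketitle

{\footnotesize\noindent\textbf{MSC2020 subject classification}: 11K38, 11K45, 11T23, 14F20, 37P25, 65C10.}

\section{Introduction}

Nonlinear maps over finite fields are a standard source of pseudorandom numbers, and the distribution of their orbits has been studied extensively, above all for the Inversive Congruential Generator (see for example \cite{EE,GNS,Nie,NS01,NS02,Shp}). Amadio Guidi, Lindqvist and Micheli \cite{ALM} extended the ICG to higher dimension through the notion of fractional jump, whose algebraic theory was developed further in \cite{AM,GM}. This paper concerns the discrepancy of the resulting sequences.

Let $\psi:\F_p^n\to\F_p^n$ be the fractional jump of a transitive projective automorphism. The orbit of an initial value $x$ gives two sequences of points of $[0,1)^d$, formed by $s$ consecutive coordinates ($d=s$) or by $s$ consecutive vectors ($d=sn$). For either of them, let $D(N;x)$ be the discrepancy of the first $N$ points and let $D_\psi$ be that of a full period. The main theorem of \cite{ALM} states that, for all but $O(\Delta p^n)$ initial values and all $N\le p^n$,
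\begin{equation}\label{eq:old}
D(N;x)\ll(\Delta^{-2/3}N^{-1/3}+\Delta^{-1}p^{-1/4})(\log N)^d\log p .
\end{equation}
For $n=1$ this is due to Shparlinski \cite{Shp}, who built on \cite{NS02}. These works estimate correlations one at a time by Weil's bound. This gives square root cancellation on average only for $N\le p^{1/2}$, and it is the origin of the term $p^{-1/4}$. For individual initial values and $n=1$, one has the bound $N^{-1/2}p^{1/4}(\log p)^s$ of \cite{GNS,NS01} and the exponential sum estimates of \cite{ES}. We know of no bound for individual initial values in parts of the period when $n>1$.

We prove that $p^{-1}\le D_\psi\ll p^{-1/2}(\log p)^d$, together with the following results.
\begin{itemize}
\item For all but $\Delta p^n$ initial values and all $N\ge1$ (Theorem \ref{thm:main}),
\[ D(N;x)=D_\psi+O\big(\Delta^{-1/2}N^{-1/2}(\log 2N)^{d+2}\big). \]
\item For every initial value and $N=Kp^{n/2}$ with $K\ge1$ (Theorem \ref{thm:every}),
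\[ D(N;x)=D_\psi+O\big(K^{-1}(\log 2K)^{d+1}\big). \]
\item If $n$ is large in terms of $\varepsilon$ and $s$, then for every initial value and $p^{\varepsilon n}\le N\le p^n$ one has $D(N;x)=(1+O(1/p))D_\psi$ (Theorem \ref{thm:short}).
\item The terms $N^{-1/2}$ and $p^{-1/2}$ cannot be improved in general, and the logarithmic factor in the first result cannot be dropped (Theorems \ref{thm:period} and \ref{thm:lower}).
\end{itemize}
We do not determine the exact logarithmic factor. For small $n$, we also do not treat individual initial values when $N<p^{n/2}$.

The paper is organised as follows. In Section \ref{sec:jumps} we write exponential sums along $\psi$ as sums along the powers of a generator of $\F_{p^{n+1}}^*/\F_p^*$. We then expand in the characters of this group, as El Abdalaoui and Shparlinski \cite{ES} did for $n=1$. For $n>1$ we need square root cancellation in $n$ variables, with arbitrary and possibly degenerate frequencies. Section \ref{sec:vanishing} gives the necessary vanishing of cohomology. In Section \ref{sec:orbits} we show that the characters for which it may fail lie in boundedly many subgroups, and that the loss in each subgroup is compensated by its small order. The discrepancy bounds are proved in Section \ref{sec:discrepancy}, and their optimality in Section \ref{sec:optimality}. The last section collects conclusions and open questions.

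\subsection*{Notation}
Throughout, $p$ is a prime, $n,s\ge1$ are integers, $q=p^{n+1}$ and $P=(q-1)/(p-1)$. We put $e_p(z)=\exp(2\pi iz/p)$, and $\Tr$ is the trace from $\F_q$ to $\F_p$. The symbol $\E_x$ denotes the average over $x$ in a finite set, and $\one$ an indicator function. For $\vh\in\Z^d$ we put $\|\vh\|_\infty=\max_j|h_j|$ and $\rho(\vh)=\prod_j\max\{|h_j|,1\}$. Implied constants may depend on $n$ and $s$, and on other parameters only when indicated. In particular, we may assume in the proofs that $p$ is large.

\section{Fractional jumps}\label{sec:jumps}

Let $X_0,\dots,X_n$ be the coordinates on $\PP^n=\PP^n(\F_p)$, let $H$ be the hyperplane $X_n=0$, and let $U$ be its complement. Define $\pi:\F_p^n\to U$ by $\pi(x)=[x_1:\dots:x_n:1]$.

\begin{definition}[\cite{ALM}]
The \emph{fractional jump} of an automorphism $\Psi$ of $\PP^n$ is the map $\psi(x)=\pi^{-1}\Psi^k\pi(x)$, where $k\ge1$ is minimal with $\Psi^k\pi(x)\in U$.
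\end{definition}

From now on $\Psi=[M]$ is \emph{transitive}, which means that it permutes $\PP^n$ in a single cycle. Then $\psi$ permutes $\F_p^n$ in a single cycle. By \cite[Theorem 3.4]{ALM}, the characteristic polynomial of $M$ is irreducible, and a root $\alpha\in\F_q$ generates the group $G=\F_q^*/\F_p^*$ of order $P$. We may therefore identify $\F_p^{n+1}$ with $\F_q$, and $\PP^n$ with $G$, in such a way that $M$ is multiplication by $\alpha$.

For $t\in\Z$ and $\gamma\in\F_p^n$, consider the linear forms
\[ L_t(z)=X_n(\alpha^tz),\qquad \Lambda_{\gamma,t}(z)=\sum_{i=1}^n\gamma_iX_{i-1}(\alpha^tz). \]
Thus $\gamma\cdot\pi^{-1}(\alpha^tz)=\Lambda_{\gamma,t}(z)/L_t(z)$ whenever $L_t(z)\ne0$. The map $\beta\mapsto X_n(\beta\,\cdot)$ is an isomorphism from $\F_q$ onto its dual, so:
\begin{enumerate}
\item[(a)] any $n+1$ consecutive forms $L_t$ are linearly independent;
\item[(b)] $L_t$ and $L_{t'}$ are proportional only if $P\mid t-t'$.
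\end{enumerate}
Also, $\Lambda_{\gamma,t}$ is not a multiple of $L_t$ if $\gamma\neq0$.

For $\vg=(g_0,\dots,g_{s-1})\in(\F_p^n)^s$ we set
\[ E_\vg(x)=e_p\Big(\sum_{j=0}^{s-1}g_j\cdot\psi^j(x)\Big),\quad \mu_\vg=\E_xE_\vg(x),\quad S_\vg(N;x)=\sum_{m=0}^{N-1}\big(E_\vg(\psi^m(x))-\mu_\vg\big). \]
Let $F_\vg$ be the function on $G$ which vanishes on $H$ and satisfies $F_\vg(\pi(x))=E_\vg(x)-\mu_\vg$. It has mean zero. We also regard it as a function on $\F_q$, with $F_\vg(0)=0$.

\begin{definition}
A \emph{rational phase of degree $\kappa$} is a function $\one_{b\neq0}\,e_p(a/b)$ on $G$, where $a,b\in\F_p[X_0,\dots,X_n]$ are forms of degree $\kappa$ and $b\ne0$. We allow $a=0$.
\end{definition}

The next lemma accounts for the jumps without any error term.

\begin{lemma}\label{lem:structure}
For every $\vg$ the following hold.
\begin{enumerate}
\item[i)] For any $x$ and $N\ge1$ there is $T$ with $N\le T\le(n+1)N$ and
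$S_\vg(N;x)=\sum_{t=0}^{T-1}F_\vg(\alpha^t\pi(x))$. If $N\le p^n$, then $T\le P$.
\item[ii)] $F_\vg$ is a linear combination of $O(1)$ rational phases of degree $O(1)$, with coefficients $O(1)$.
\item[iii)] On $\F_q$ we have $F_\vg(z)=\sum_{c\in\F_q^*}\lambda_ce_p(\Tr(cz))$ with $\sum_c|\lambda_c|\ll p^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), the sequence $\alpha^tz$ visits $U$ at least once in any $n+1$ consecutive steps. It does so exactly $p^n$ times in $P$ steps. For i), let $T-1$ be the time of the $N$-th visit, the first visit being at $t=0$.

Splitting according to the times $0=t_0<\dots<t_{s-1}\le(n+1)(s-1)$ of the first $s$ visits, we get
\begin{equation}\label{eq:pieces}
F_\vg=-\mu_\vg\one_{L_0\ne0}+\sum_{(t_j)}\ \prod_{j=0}^{s-1}\one_{L_{t_j}\ne0}\,e_p\Big(\frac{\Lambda_{g_j,t_j}}{L_{t_j}}\Big)\prod_{\substack{0<t<t_{s-1}\\ t\notin\{t_j\}}}(1-\one_{L_t\ne0}).
\end{equation}
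Expanding the last product gives ii).

For linear forms $L,\Lambda$ we have on $\F_q$ the identities
\[ \one_{L\ne0}=1-\frac1p\sum_{b\in\F_p}e_p(bL),\qquad \one_{L\ne0}\,e_p(\Lambda/L)=\frac1p\sum_{a,b\in\F_p}e_p\big(a+b(\Lambda-aL)\big). \]
The additive Fourier coefficients of these two functions have $\ell^1$-norm at most $2$ and $p$ respectively. This norm is submultiplicative, so \eqref{eq:pieces} gives the bound in iii). The coefficient at $c=0$ vanishes because $F_\vg$ has mean zero.
\end{proof}

\section{Generic vanishing on tori}\label{sec:vanishing}

In this section we prove a vanishing result which is uniform in $p$. Generic vanishing on tori goes back to Gabber and Loeser \cite{GL}. Stratified versions are given by Forey, Fres\'an and Kowalski \cite{FFK} and, uniformly in the characteristic for split tori, by Bah and Shuddhodan \cite{BS}. We include a direct proof of the special case that we use, and claim no novelty for the principle.

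Here varieties are over $\overline\F_p$ and sheaves are $\overline{\mathbb Q}_\ell$-sheaves, with $\ell\neq p$. We write $\cL(f)$ for the Artin--Schreier sheaf attached to $e_p$ and a regular function $f$. A \emph{Kummer sheaf} is a rank one lisse sheaf $\cK$ on $\Gm$ given by a character of a covering $\eta\mapsto\eta^r$ with $p\nmid r$. We write $\cK(y)$ for its pullback by an invertible function $y$. One has $\cL(f+f')\cong\cL(f)\otimes\cL(f')$ and $\cK(yy')\cong\cK(y)\otimes\cK(y')$ (see \cite{SGA}).

\begin{proposition}\label{prop:vanishing}
For all $k,\kappa\ge1$ there is $B\geq 1$ with the following property. Let $p>B$ and let $a,b\in\overline\F_p[y_1,\dots,y_k]$ have degree at most $\kappa$, with $b\ne0$. Put $W=\{y\in\Gm^k:b(y)\ne0\}$ and $f=a/b$. Let $\cK_1,\dots,\cK_k$ be Kummer sheaves such that $\bigotimes_i\cK_i^{\otimes w_i}$ is nontrivial whenever $0<\|w\|_\infty\le B$. Then
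\[ H^j_c(W,\cM)=0\quad\text{for } j>k,\qquad\text{where }\cM=\cL(f)\otimes\bigotimes_{i=1}^k\cK_i(y_i). \]
\end{proposition}

The constant $B$ comes from the following lemma.

\begin{lemma}\label{lem:resolution}
For all $k,\kappa\ge1$ there is $B\geq1$ such that, for $p>B$ and $W,f$ as above, $W$ has a smooth projective compactification $\overline W$ with these properties. The boundary is a simple normal crossings divisor, and $y_1,\dots,y_k,f$ extend to morphisms $\overline W\to\PP^1$. Along each boundary component, the orders of the $y_i$ are at most $B$ in absolute value and the pole order of $f$ is at most $B$.
\end{lemma}

\begin{proof}
The pairs $(a,b)$ are parametrised by a scheme $S$ of finite type over $\Z$. By Noetherian induction, it is enough to show that each integral closed subscheme $S'\subseteq S$ has a nonempty open subset for whose $\overline\F_p$-points some $B$ works. If the generic point of $S'$ has positive characteristic, take $B$ larger than that characteristic, and the claim is vacuous.

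Otherwise, work over the function field of $S'$ and apply Hironaka's theorem \cite{Hir} to the closure of the graph of $f$ in $(\PP^1)^{k+1}$. This gives a compactification with simple normal crossings boundary to which the $y_i$ and $f$ extend. Over a nonempty open subset of $S'$, it spreads out to a smooth projective family with a relative simple normal crossings boundary, together with the morphisms $y_i$ and $f$. After shrinking this open set, the divisors $y_i^*(0)$, $y_i^*(\infty)$ and $f^*(\infty)$ are fixed integer combinations of the boundary components. Take $B$ larger than all their coefficients.
\end{proof}

We also need a local computation.

\begin{lemma}\label{lem:local}
Let $1\le r'\le r\le k$, and consider the inclusions
\[ V=\{t_1\cdots t_r\ne0\}\xrightarrow{\ u\ }V'=\{t_1\cdots t_{r'}\ne0\}\xrightarrow{\ \iota\ }\A^k. \]
Let $\cN_1,\dots,\cN_r$ be Kummer sheaves, with $\cN_1$ nontrivial. Let $t^m=t_1^{m_1}\cdots t_r^{m_r}$ with $0\le m_\nu<p$, and put $\cN=\cL(1/t^m)\otimes\bigotimes_\nu\cN_\nu(t_\nu)$ on $V$. Then the stalk of $\cC=R\iota_*u_!\cN$ at the origin is zero.
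\end{lemma}

\begin{proof}
Suppose that we are given:
\begin{itemize}
\item smooth morphisms $\varphi_1,\varphi_2:Y\to\A^k$ with $\varphi_1^{-1}V=\varphi_2^{-1}V$ and $\varphi_1^{-1}V'=\varphi_2^{-1}V'$;
\item a rank one lisse sheaf $\cE$ on $Y$ with $\varphi_2^*\cN\cong\varphi_1^*\cN\otimes\cE$;
\item a connected curve $\Gamma\subseteq Y$, sent to $0$ by both maps, on which $\cE$ is nontrivial.
\end{itemize}
Smooth base change and the projection formula give $\varphi_2^*\cC\cong\varphi_1^*\cC\otimes\cE$. On $\Gamma$, the constant sheaf with stalk $H^j(\cC_0)$ is then isomorphic to its twist by $\cE$, and so it is zero. It remains to construct such data.

If all the $m_\nu$ vanish, take $Y=\Gm\times\A^k$, $\varphi_1(\xi,t)=t$ and $\varphi_2(\xi,t)=(\xi t_1,t_2,\dots,t_k)$. Then $\cE=\cN_1(\xi)$ and $\Gamma=\Gm\times\{0\}$ have the required properties.

If $m_\nu>0$ for some $\nu$, take
\[ Y=\{(c,\xi,t)\in\A^1\times\Gm\times\A^k:\ \xi^{m_\nu}(1+ct^m)=1\}. \]
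Let $\varphi_1(c,\xi,t)=t$, and let $\varphi_2(c,\xi,t)=\tilde t$ be obtained from $t$ by multiplying $t_\nu$ by $\xi$. The equation of $Y$ also reads $\xi^{m_\nu}=1-c\,\tilde t^{\,m}$. Since $p\nmid m_\nu$, both $(c,\varphi_1)$ and $(c,\varphi_2)$ are \'etale maps to $\A^1\times\A^k$. Hence $\varphi_1$ and $\varphi_2$ are smooth. Moreover $1/\tilde t^{\,m}=1/t^m+c$. We may therefore take $\cE=\cL(c)\otimes\cN_\nu(\xi)$ and $\Gamma=\{\xi=1,\ t=0\}\cong\A^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
Take $B$ and $\overline W$ from Lemma \ref{lem:resolution}. For a boundary component $Z_\nu$, let $w_\nu\in\Z^k$ be the vector of orders of the $y_i$ along it. Let $W'$ be the preimage of $\Gm^k$ under $y:\overline W\to(\PP^1)^k$. Its complement is the union of the $Z_\nu$ with $w_\nu\ne0$. Write $u:W\to W'$ and $\iota:W'\to\overline W$ for the inclusions.

Let $z$ be a closed point of $\overline W\setminus W'$. Choose local parameters $t_1,\dots,t_k$ at $z$ such that $t_1,\dots,t_r$ define the boundary components through $z$, the first $r'\ge1$ being those with $w_\nu\ne0$. Each $y_i$ is a unit times $\prod_\nu t_\nu^{w_{\nu,i}}$. If $f(z)\ne\infty$, then $\cL(f)$ is lisse near $z$, and we put $m=0$. If $f(z)=\infty$, then $1/f$ is a unit times $t^m$, with $m\ne0$ and $0\le m_\nu\le B<p$. In an \'etale neighbourhood of $z$ this unit can be absorbed into one of the $t_\nu$.

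Thus, \'etale locally at $z$, the sheaf $\cM$ is that of Lemma \ref{lem:local} with $\cN_\nu=\bigotimes_i\cK_i^{\otimes w_{\nu,i}}$. Here $\cN_1$ is nontrivial by hypothesis. It follows that $\iota_!u_!\cM=R\iota_*u_!\cM$, and so
\[ H^j_c(W,\cM)=H^j(W',u_!\cM)=H^j(\Gm^k,Ry_*u_!\cM). \]
The map $y:W'\to\Gm^k$ is proper and $y\circ u$ is the inclusion of $W$. Hence $Ry_*u_!\cM$ is the extension of $\cM$ by zero. This is a constructible sheaf on an affine variety of dimension $k$, so its cohomology vanishes in degree $j>k$ by Artin's theorem \cite[Expos\'e XIV]{SGA4}.
\end{proof}

\section{Sums along projective orbits}\label{sec:orbits}

We now bound the Fourier coefficients on $G$ of a rational phase. No nondegeneracy assumption is made.

\begin{proposition}\label{prop:mellin}
Let $\kappa\ge1$. There is a set $\cR$ of $O_\kappa(1)$ divisors of $P$, containing $P$, such that for every rational phase $F$ of degree at most $\kappa$ and every character $\chi$ of $G$,
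\[ \E_{z\in G}F(z)\chi(z)\ll_\kappa r^{-1/2},\qquad\text{where } r=\min\{r'\in\cR:\chi^{r'}=1\}. \]
\end{proposition}

\begin{proof}
Let $B$ be admissible in Proposition \ref{prop:vanishing} for all $k\le n$. For $p\le B$ the claim is trivial with $\cR=\{P\}$, so let $p>B$. Call a polynomial $w$ \emph{small} if it is nonzero, has degree at most $n$, and has integer coefficients of absolute value at most $B$. For such $w$ we have $0<|w(p)|\le2Bp^{\deg w}$. Put
\[ \cR=\{\gcd(w(p),P):w\text{ small}\}. \]
The polynomial of degree $n$ with all coefficients $1$ has $w(p)=P$, so $P\in\cR$. Let $k\le n$ be the least degree of a small $w$ with $\chi^{w(p)}=1$. Then $r\ll_\kappa p^k$, and it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{z\in\F_q^*}F(z)\chi(z)\ll_\kappa p^{n+1-k/2}.
\end{equation}
We may assume $k\ge1$.

Let $\mathbb T\subset\A^{n+1}$ be the torus over $\F_p$ on which the norm form of $\F_q$ does not vanish, so that $\mathbb T(\F_p)=\F_q^*$. The linear forms $y_i(z)=z^{p^{-i}}$, for $0\le i\le n$, identify $\mathbb T$ with $\Gm^{n+1}$ over $\F_q$. In these coordinates the Frobenius map replaces $y_i$ by $y_{i+1}^p$, with indices modulo $n+1$. The Lang covering of $\mathbb T$ is therefore given by $y_i=\eta_{i+1}^p/\eta_i$. Eliminating $\eta_1,\dots,\eta_n$, it becomes
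\[ \eta_0^{q-1}=\prod_{i=0}^ny_i^{p^i}, \]
with $\F_q^*$ acting on $\eta_0$ by multiplication. Hence the rank one sheaf $\cL_\chi$ on $\mathbb T$ with trace function $\chi$ (see \cite{SGA}) is geometrically isomorphic to $\bigotimes_i\cK^{\otimes p^i}(y_i)$, where $\cK$ is a Kummer sheaf of the same order as $\chi$.

Write $F=\one_{b\ne0}\,e_p(a/b)$, and put $\cM=\cL(a/b)\otimes\cL_\chi$ on $W=\mathbb T\cap\{b\ne0\}$. Over $\overline\F_p$, project $W$ to $\Gm^{n+1-k}$ by the coordinates $y_k,\dots,y_n$. By minimality of $k$, the sheaf $\cK^{\otimes w(p)}$ is nontrivial for every small $w$ of degree less than $k$. So Proposition \ref{prop:vanishing} applies to every nonempty fibre, and the fibres have no compactly supported cohomology above degree $k$. The Leray spectral sequence gives
\[ H^j_c(W_{\overline\F_p},\cM)=0\quad\text{for } j>k+2(n+1-k)=2n+2-k. \]

For a product of Artin--Schreier and Kummer sheaves of polynomials on an affine variety, Katz \cite[Theorem 12]{Katz} bounds the sum of the compactly supported Betti numbers. His bound depends only on the numbers of variables, equations and factors, and on the degrees. After adjoining $1/b$ as a variable, it shows that this sum is $O_\kappa(1)$ for $\cM$. By Deligne's theorem \cite[Th\'eor\`eme 3.3.1]{Del}, the Frobenius eigenvalues on $H^j_c$ have absolute value at most $p^{j/2}$. The trace formula now gives \eqref{eq:goal}.
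\end{proof}

This yields the two estimates on which our main theorems rest. The proof of ii) uses the smoothing device of \cite{FKMRRS}.

\begin{proposition}\label{prop:sums}
For every $\vg$ we have
\begin{enumerate}
\item[i)] $\E_x\max_{N\le N_0}|S_\vg(N;x)|^2\ll N_0(\log 2N_0)^2$ for all $N_0\ge1$;
\item[ii)] $S_\vg(N;x)\ll p^{n/2}\log(2+Np^{-n/2})$ for all $x$ and $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Sigma_T(z)=\sum_{t<T}F_\vg(\alpha^tz)$. By Lemma \ref{lem:structure} ii) and Proposition \ref{prop:mellin}, we have $F_\vg=\sum_{\chi\ne1}c_\chi\chi$, where each $\chi$ satisfies $\chi^r=1$ and $c_\chi\ll r^{-1/2}$ for some $r\in\cR$. The characters with $\chi^r=1$ are given by $\chi(\alpha)=\exp(2\pi ia/r)$, with $a$ modulo $r$. By Parseval's identity,
\begin{equation}\label{eq:variance}
\E_{z\in G}|\Sigma_T(z)|^2\ll\sum_{r\in\cR}\frac1r\sum_{a=1}^{r-1}\Big|\sum_{t<T}\exp(2\pi iat/r)\Big|^2\le|\cR|\,T\ll T.
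\end{equation}
For the second inequality, reduce $T$ modulo $r$, which does not change the inner sums. Then add the term $a=0$ and use orthogonality.

We now apply the Rademacher--Menshov argument. For $T\le2^J$, the interval $[0,T)$ is a disjoint union of at most $J+1$ dyadic subintervals of $[0,2^J)$. By Cauchy--Schwarz, $\max_{T\le2^J}|\Sigma_T(z)|^2$ is at most $J+1$ times the sum, over all dyadic subintervals, of the squared absolute values of the corresponding sums. By \eqref{eq:variance} and translation invariance, each of the $J+1$ lengths contributes $O(2^J)$ on average. Hence
\[ \E_{z\in G}\max_{T\le2^J}|\Sigma_T(z)|^2\ll(J+1)^22^J. \]
Since $P\le2p^n$, part i) follows from Lemma \ref{lem:structure} i).

For ii), let $L=\lceil p^{n/2}\rceil$. We may assume $T\ge L$, as $|\Sigma_T|\le2T$. We have $\Sigma_T(z)=L^{-1}\sum_{l<L}\Sigma_T(\alpha^lz)+O(L)$. Expanding in characters and summing the two geometric series gives
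\[ \Sigma_T(z)\ll L+\sum_{r\in\cR}r^{-1/2}\sum_{1\le a\le r/2}\min\Big\{T,\frac ra\Big\}\min\Big\{1,\frac r{La}\Big\}. \]
The ranges $a\le r/T$ and $a>r/L$ contribute $O(r)$ to the inner sum. The remaining range contributes $O(r\log(2+T/L))$. Since $r\le P\le 2p^n$, part ii) follows from Lemma \ref{lem:structure} i).
\end{proof}

\section{The discrepancy of fractional jump sequences}\label{sec:discrepancy}

The \emph{discrepancy} of points $\xi_0,\dots,\xi_{N-1}\in[0,1)^d$ is
\[ \sup_{\mathcal B}\Big|\frac{\#\{m<N:\xi_m\in\mathcal B\}}N-|\mathcal B|\Big|, \]
where $\mathcal B$ runs over the products of half-open subintervals of $[0,1)$. We represent $\F_p$ by $\{0,\dots,p-1\}$. As in \cite{ALM}, put $\vu_m=\psi^m(x)$ and define the \emph{snake sequence} by $(v_{kn+1},\dots,v_{kn+n})=\vu_k$. We consider the two sequences
\[ \xi_m=\frac1p(v_{m+1},\dots,v_{m+s})\quad(d=s),\qquad \xi_m=\frac1p(\vu_m,\dots,\vu_{m+s-1})\quad(d=sn). \]
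We call these the \emph{snake case} and the \emph{vector case}. Their discrepancies are the quantities $D_{s,\psi}(N;x)$ and $D^n_{s,\psi}(N;x)$ of \cite{ALM}. All our statements hold for both, and we write $D(N;x)$ for either. A full period consists of $np^n$ and $p^n$ points respectively. Its discrepancy $D_\psi$ does not depend on $x$.

The following is our main result.

\begin{theorem}\label{thm:main}
Let $\psi$ be the fractional jump of a transitive automorphism of $\PP^n$. Then
\begin{equation}\label{eq:full}
p^{-1}\le D_\psi\ll p^{-1/2}(\log p)^d,
\end{equation}
and there is a function $\Theta:\F_p^n\to\R$ with $\E_x\Theta(x)^2\ll1$ such that
\[ |D(N;x)-D_\psi|\le\Theta(x)N^{-1/2}(\log2N)^{d+2}\quad\text{for all $x$ and all $N\ge1$.} \]
In particular, for any $\Delta>0$, all but at most $\Delta p^n$ initial values satisfy
\[ D(N;x)\ll\Delta^{-1/2}N^{-1/2}(\log2N)^{d+2}+p^{-1/2}(\log p)^d\quad\text{for all }N\ge1. \]
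\end{theorem}

This implies \eqref{eq:old} for all $\Delta\le1$ and $2\le N\le p^n$. The next two theorems have no exceptional set.

\begin{theorem}\label{thm:every}
For every initial value $x$ and every $N=Kp^{n/2}$ with $K\ge1$,
\[ |D(N;x)-D_\psi|\ll K^{-1}(\log2K)^{d+1}. \]
\end{theorem}

\begin{theorem}\label{thm:short}
For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$, with the following property. If $n\ge2s/\delta$, then for every initial value $x$ and every $N$ with $p^{\varepsilon n}\le N\le p^n$,
\[ |D(N;x)-D_\psi|\ll_\varepsilon p^{-\delta n}. \]
In particular, $D(N;x)=(1+O_\varepsilon(1/p))D_\psi$.
\end{theorem}

The proofs use three known results: the Erd\H os--Tur\'an--Koksma inequality, Weil's bound and, for Theorem \ref{thm:short} only, an estimate of Bourgain and Chang.

\begin{theorem}[{\cite[Theorem 1.21]{DT}}]\label{thm:etk}
For any $Q\ge1$, the discrepancy of $\xi_0,\dots,\xi_{N-1}$ is
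\[ \ll_d\frac1Q+\sum_{0<\|\vh\|_\infty\le Q}\frac1{\rho(\vh)}\Big|\frac1N\sum_{m<N}\exp(2\pi i\,\vh\cdot\xi_m)\Big|. \]
\end{theorem}

\begin{theorem}[see {\cite[Theorem 2]{MM}}]\label{thm:weil}
If a rational function $f$ over $\F_p$ in one variable has degree at most $\kappa$ and has a simple pole, then $\sum_ye_p(f(y))\ll_\kappa p^{1/2}$. The sum is over the $y\in\F_p$ which are not poles of $f$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{BC}}]\label{thm:bc}
For every $\varepsilon>0$ there is $\delta_0=\delta_0(\varepsilon)>0$ with the following property. Let $\beta\in\F_q^*$ have order $\tau$, and let $q^\varepsilon<T\le\tau$. Suppose that $\gcd(p^\nu-1,\tau)<q^{-\varepsilon}\tau$ for every proper divisor $\nu$ of $[\F_q:\F_p]$. Then
\[ \max_{c\in\F_q^*}\Big|\sum_{t<T}e_p(\Tr(c\beta^t))\Big|\ll_\varepsilon Tq^{-\delta_0}. \]
\end{theorem}

For $\vh\in\Z^d$ put $\sigma_N(\vh;x)=N^{-1}\sum_{m<N}\exp(2\pi i\,\vh\cdot\xi_m)$, and let $\sigma(\vh)$ be the same average over a full period. In the vector case, $\exp(2\pi i\,\vh\cdot\xi_m)=E_\vg(\vu_m)$, where $\vg$ is $\vh$ modulo $p$. In the snake case, $\exp(2\pi i\,\vh\cdot\xi_{kn+i})=E_{\vg_i}(\vu_k)$ for $0\le i<n$, where $\vg_i$ is $\vh$ modulo $p$ preceded by $i$ zeros and followed by $sn-s-i$ zeros. So in both cases $\vh$ determines a list of at most $n$ vectors $\vg$ such that $\sigma(\vh)$ is the average of the $\mu_\vg$, and
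\begin{equation}\label{eq:link}
N\big(\sigma_N(\vh;x)-\sigma(\vh)\big)=\sum_\vg S_\vg(N';x)+O(1).
\end{equation}
Here $N'=N$ in the vector case and $N'=\lfloor N/n\rfloor$ in the snake case. The $\vg$ are nonzero if $\vh\not\equiv0\pmod p$.

\begin{lemma}\label{lem:mean}
If $\vh\not\equiv0\pmod p$, then $\sigma(\vh)\ll p^{-1/2}$.
\end{lemma}

\begin{proof}
We show that $\mu_\vg\ll p^{-1/2}$ for $\vg\ne0$, assuming $p>s$. A hyperplane contains a proportion $O(1/p)$ of the points, so
\begin{equation}\label{eq:mean}
\mu_\vg=\frac1q\sum_{\substack{z\in\F_q\\ L_0(z)\cdots L_{s-1}(z)\ne0}}e_p(f(z))+O(1/p),\qquad f=\sum_{j=0}^{s-1}\frac{\Lambda_{g_j,j}}{L_j}.
\end{equation}
Fix $j$ with $g_j\ne0$, and choose linear coordinates $(z_0,z')$ on $\F_q$ with $z_0=L_j$. By (b), the polynomial $\Lambda_{g_j,j}(0,z')\prod_{i\ne j}L_i(0,z')$ is nonzero. It therefore vanishes for at most $sp^{n-1}$ values of $z'\in\F_p^n$. For the other values, $f$ has a simple pole at $z_0=0$ as a function of $z_0$, and Theorem \ref{thm:weil} applies. The sum in \eqref{eq:mean} is thus $O(p^{n+1/2})$.
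\end{proof}

\begin{lemma}\label{lem:compare}
For all $x$, $N$ and $Q\ge1$,
\[ |D(N;x)-D_\psi|\ll Q^{-1/2}(\log2Q)^d+\sum_{0<\|\vh\|_\infty\le Q}\frac{|\sigma_N(\vh;x)-\sigma(\vh)|}{\rho(\vh)}. \]
\end{lemma}

\begin{proof}
Recall that $\sum_{\|\vh\|_\infty\le Q}\rho(\vh)^{-1}\ll(\log2Q)^d$. If $Q<p$, Lemma \ref{lem:mean} gives $\sigma(\vh)\ll Q^{-1/2}$ throughout the sum. By Theorem \ref{thm:etk}, each of $D(N;x)$ and $D_\psi$ is then bounded by the right hand side.

Suppose that $Q\ge p$. All the points lie on the grid $(p^{-1}\Z)^d$. On this grid, the indicator function of a box equals $\sum_{\vh}c_\vh\exp(2\pi i\,\vh\cdot\xi)$, where $\vh$ runs over the integer points of $(-p/2,p/2]^d$ and $|c_\vh|\le1/\rho(\vh)$. So the proportions of the first $N$ points and of a full period which lie in any given box differ by at most the sum in the statement.
\end{proof}

We can now prove the three theorems.

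\begin{proof}[Proof of Theorem \ref{thm:main}]
The boxes $[\eta,1/p)\times[0,1)^{d-1}$ with $\eta>0$ contain no points, so $D_\psi\ge1/p$. The upper bound in \eqref{eq:full} follows from Lemma \ref{lem:mean} and Theorem \ref{thm:etk} with $Q=p-1$.

For $j\ge1$, put
\[ \Theta_j(x)=\sum_{0<\|\vh\|_\infty\le2^j}\frac1{\rho(\vh)}\max_{N\le2^j}N|\sigma_N(\vh;x)-\sigma(\vh)|. \]
By \eqref{eq:link}, Proposition \ref{prop:sums} i) and Minkowski's inequality, $\E_x\Theta_j(x)^2\ll2^jj^{2d+2}$. Hence the function
\[ \Theta_*(x)=\Big(\sum_{j\ge1}2^{-j}j^{-2d-4}\,\Theta_j(x)^2\Big)^{1/2} \]
has mean square $O(1)$. Given $N$, choose $j$ with $2^{j-1}\le N<2^j$. Lemma \ref{lem:compare} with $Q=2^j$ gives
\[ |D(N;x)-D_\psi|\ll2^{-j/2}j^d+\frac{\Theta_j(x)}N\ll(1+\Theta_*(x))N^{-1/2}(\log2N)^{d+2}. \]
We take for $\Theta$ a constant multiple of $1+\Theta_*$. The last assertion follows from Chebyshev's inequality.
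\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
By \eqref{eq:link} and Proposition \ref{prop:sums} ii), we have $\sigma_N(\vh;x)-\sigma(\vh)\ll K^{-1}\log2K$ for all $\vh$. Apply Lemma \ref{lem:compare} with $Q=K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
We may assume $\varepsilon\le1/2$. Let $\delta_0=\delta_0(\varepsilon/2)$ be as in Theorem \ref{thm:bc}, decreased if necessary so that $\delta_0\le\varepsilon$. Put $\delta=\delta_0/2$, and note that $n\ge2s/\delta\ge8$.

The order $\tau$ of $\alpha$ in $\F_q^*$ is a multiple of $P$, so $\tau>p^n\ge q^{3/4}$. For a proper divisor $\nu$ of $n+1$ we get
\[ \gcd(p^\nu-1,\tau)<q^{1/2}<q^{-1/4}\tau\le q^{-\varepsilon/2}\tau. \]
Let $T$ be the integer attached to $N'$ by Lemma \ref{lem:structure} i). Then $T\le P\le\tau$, and $T\ge N'>q^{\varepsilon/2}$ once $p$ is large in terms of $n$ and $\varepsilon$. Lemma \ref{lem:structure} iii) and Theorem \ref{thm:bc} give $S_\vg(N';x)\ll_\varepsilon Np^sq^{-\delta_0}$. By \eqref{eq:link},
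\[ \sigma_N(\vh;x)-\sigma(\vh)\ll_\varepsilon p^{s-\delta_0n}+p^{-\varepsilon n}\ll p^{-3\delta n/2}. \]
Lemma \ref{lem:compare} with $Q=p^{2n}$ proves the first assertion. The second follows because $\delta n\ge2$ and $D_\psi\ge1/p$.
\end{proof}

\section{Optimality}\label{sec:optimality}

An invertible affine map $A(x)=Cx+c$ of $\F_p^n$ extends to an automorphism of $\PP^n$ preserving $H$. Hence $\psi_A=A\psi A^{-1}$ is again the fractional jump of a transitive automorphism. We write $D_A(N;x)$ for its discrepancy, and $\E_A$ for the average over all such $A$. By the Koksma--Hlawka inequality \cite[Theorem 1.14]{DT},
\begin{equation}\label{eq:kh}
\sigma_N(\vh;x)\ll D(N;x),\qquad\sigma(\vh)\ll D_\psi\qquad\text{if }\|\vh\|_\infty=1.
\end{equation}

We first show that both ends of \eqref{eq:full} are attained, up to logarithms. For $n=1$, part i) is due to Niederreiter \cite{Nie}, and we follow his use of Kloosterman sums.

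\begin{theorem}\label{thm:period}
Let $\psi$ be the fractional jump of a transitive automorphism of $\PP^n$.
\begin{enumerate}
\item[i)] If $s\ge2$, then $D_{\psi_A}\gg p^{-1/2}$ for some $A$.
\item[ii)] If $n\ge2$, then $\E_AD_{\psi_A}^2\ll p^{-2}(\log p)^{2d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) An affine conjugation amounts to a change of the coordinates $X_0,\dots,X_{n-1}$, keeping $X_n=L_0$. By (a) we may take $X_{n-1}=L_1$ and, if $n\ge2$, also $X_0=L_{-1}$. For $x_n\ne0$ the first coordinate of $\psi(x)$ is then $\psi(x)_1=a/x_n+b$, with constants $a\ne0$ and $b$. Indeed, for $n\ge2$ it is $L_0/L_1=1/x_n$, and for $n=1$ it is $L_2/L_1$, where $L_2=aL_0+bL_1$. After a further conjugation by $A(x)=\lambda x$,
\[ \big|\E_xe_p(x_n+\psi_A(x)_1)\big|=\frac{|\mathrm{Kl}_\lambda|}p+O(1/p),\qquad \mathrm{Kl}_\lambda=\sum_{y\in\F_p^*}e_p(\lambda(y+a/y)). \]
The equation $y+a/y=y'+a/y'$ has at least $2p-4$ solutions. Hence $\sum_{\lambda\ne0}|\mathrm{Kl}_\lambda|^2\ge p(2p-4)-(p-1)^2$, and $|\mathrm{Kl}_\lambda|\gg p^{1/2}$ for some $\lambda\ne0$.

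In the vector case, the average above is $\sigma(\vh)$ for some $\vh$ with $\|\vh\|_\infty=1$. In the snake case it is $n\sigma(1,1,0,\dots,0)$, since $\E_xe_p(x_i+x_{i+1})=0$ for $i<n$. We conclude by \eqref{eq:kh}.

ii) By Theorem \ref{thm:etk} with $Q=p-1$ and Minkowski's inequality, it suffices to show that $\E_A|\mu_\vg(\psi_A)|^2\ll p^{-2}$ for $\vg\ne0$. Fix $j_0$ and $i_0$ with $g_{j_0,i_0}\ne0$. Let $R_j$ be the rational map $\pi^{-1}\Psi^{j-j_0}\pi$, and put $\Phi_i=\sum_jg_{j,i}R_j$. Let $V\subseteq\F_p^n$ be the set where all the $R_j$, for $0\le j<s$, are defined. Substituting $\alpha^{j_0}z=\pi(y)$ as in \eqref{eq:mean}, we get
\[ |\mu_\vg(\psi_A)|=p^{-n}\Big|\sum_{y\in V}e_p\Big(\sum_{i=1}^nC_i\cdot\Phi_i(y)\Big)\Big|+O(1/p), \]
where the $C_i$ are the rows of $C$. At least a quarter of all matrices are invertible. Extending the average to all matrices and using orthogonality gives
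\[ \E_A|\mu_\vg(\psi_A)|^2\ll p^{-2}+p^{-2n}\,\#\{(y,y')\in V^2:\Phi_{i_0}(y)=\Phi_{i_0}(y')\}. \]

The map $R_{j_0}$ is the identity. For $j\ne j_0$, the denominator of $R_j$ is nonconstant by (b). So the partial derivatives of $R_j$ have negative degree, the degree of a fraction being that of the numerator minus that of the denominator. The Jacobian determinant of $\Phi_{i_0}$ is thus $g_{j_0,i_0}^n$ plus terms of negative degree. In particular it is nonzero, and it vanishes at $O(p^{n-1})$ points of $V$. By B\'ezout's theorem, each fibre of $\Phi_{i_0}$ contains $O(1)$ points at which it does not vanish. The number of pairs is therefore $O(p^n+p^{2n-2})$, which is $O(p^{2n-2})$ for $n\ge2$.
\end{proof}

\begin{remark}
The first question in \cite[Section 8]{ALM} asks for fractional jumps with strictly better discrepancy bounds than the ICG. For a given modulus $p$, part ii) provides them in every dimension $n\ge2$. A random affine change of coordinates gives full period discrepancy $O(p^{-1}(\log p)^d)$ with high probability, and Theorems \ref{thm:main}--\ref{thm:short} transfer this bound to parts of the period.
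\end{remark}

Finally we turn to the dependence on $N$. Averaging over the parameters of an inversive generator is a classical device, see for example \cite{EE}.

\begin{theorem}\label{thm:lower}
Let $\psi$ be the fractional jump of a transitive automorphism of $\PP^n$.
\begin{enumerate}
\item[i)] For every $N\le p^n/2$ we have $\E_A\E_xD_A(N;x)^2\gg1/N$.
\item[ii)] Let $\omega(N)=o(\sqrt{\log\log N})$ be a positive function, and let $\eta_p\to0$. The proportion of initial values such that $D(N;x)\le\omega(N)N^{-1/2}+\eta_p$ for all $N\le p^n$ tends to $0$ as $p\to\infty$, uniformly in $\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) The orbit of $A(y)$ under $\psi_A$ is $(C\psi^m(y)+c)_{m\ge0}$. Fix $y$ and take $\vh=(1,0,\dots,0)$. Then
\[ N\sigma_N(\vh;A(y))=\sum_{i=1}^ne_p(c_i)\sum_{m<N_i}e_p(C_i\cdot\psi^m(y)), \]
for integers $N_i\ge0$ with $N/n\le N_1\le N$. Averaging over $c$ makes the $n$ terms orthogonal. The row $C_1$ is uniform among the nonzero vectors, and the points $\psi^m(y)$ with $m<N_1$ are distinct. So the term $i=1$ has mean square $N_1(p^n-N_1)/(p^n-1)\ge N_1/2$. Now use \eqref{eq:kh} and average over $y$.

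ii) Fix $N_0$ and apply \eqref{eq:full} in the vector case with $s=N_0$. It shows that, for uniformly random $x$ and $p\to\infty$, the events that the first coordinate of $\xi_m$ is less than $1/2$, for $m<N_0$, converge in law to independent tosses of a fair coin. Let $\mathcal H_N$ be the number of heads among the first $N$ tosses. The upper limit of the proportion in question is at most the probability that
\[ |\mathcal H_N-N/2|\le\omega(N)\sqrt N+1\quad\text{for all }N\le N_0. \]
By the law of the iterated logarithm, this probability tends to $0$ as $N_0\to\infty$.
\end{proof}

\section{Conclusion and further research}

Expanding in the characters of $\F_q^*/\F_p^*$ gives the following picture of fractional jump sequences.
\begin{itemize}
\item For almost all initial values, the discrepancy is that of a full period up to an error $N^{-1/2}(\log 2N)^{O(1)}$. The exponent $1/2$ is optimal.
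\item The discrepancy of a full period lies between $p^{-1}$ and $p^{-1/2}$, up to logarithms. For $n,s\ge2$ both extremes occur among the affine conjugates of any given $\psi$.
\item Every initial value gives an equidistributed sequence once $N$ is large compared with the square root of the period. In large dimension, a small power of the period is enough.
\end{itemize}

The following questions remain open.
\begin{enumerate}
\item Can $(\log2N)^{d+2}$ in Theorem \ref{thm:main} be replaced by a power of $\log\log N$?
\item For small $n$, and in particular for the ICG, is every orbit equidistributed on segments of length $p^{n/2-\varepsilon}$?
\item Can one write down transitive automorphisms with small coefficients for which $D_\psi\ll p^{-1}(\log p)^d$ with $s\ge2$?
\end{enumerate}

\end{document}
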